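\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\title{On positively projected massless Coulomb-Dirac operators with arbitrary charge distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\let\Im\undefined
\DeclareMathOperator{\Im}{Im}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
\newcommand{\dom}{\mathfrak D}
\newcommand{\loc}{\mathrm{loc}}
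\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We study massless Dirac operators in two and three dimensions with the Coulomb potential of an arbitrary finite measure, restricted to their positive spectral subspaces. For every total charge, however large, and for arbitrary boundary conditions at finitely many points, the perturbed operator satisfies the Lieb-Thirring inequalities and an almost scale invariant Cwikel-Lieb-Rozenblum inequality once a bounded number of eigenvalues is discarded. Neither this number nor the constants depend on the shapes, sizes or positions of the charges. For non-negative measures of at most critical mass the Lieb-Thirring inequalities hold with nothing discarded. A compactly supported non-negative measure produces a virtual level exactly when it is supercritical or is a critical point charge.
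\end{abstract}

\section{Introduction}

Let $d\in\{2,3\}$ and let $D$ be the free massless Dirac operator, i.e. $-\ii\boldsymbol\sigma\cdot\nabla$ in $\sL^2(\R^2,\C^2)$ or $-\ii\boldsymbol\alpha\cdot\nabla$ in $\sL^2(\R^3,\C^4)$. In \cite{MM1,MM2,MM3} Morozov and M\"uller restricted $D-\nu/|x|$ to its positive spectral subspace (the Furry picture) and studied the negative spectrum created by an additional potential. For the distinguished realisation they proved a Cwikel-Lieb-Rozenblum inequality below the critical charge
\[
 \nu_d:=(d-1)/2,
\]
and Lieb-Thirring inequalities up to and including it. In \cite{MM2} they treated every $\nu$ and every self-adjoint realisation in a single angular momentum channel. In particular they found a virtual level for $\nu\ge\nu_d$: arbitrarily weak attraction produces negative spectrum.

These results rest on the exact solvability of the one-centre problem. Nuclei, however, have a finite size, and supercritical charges are obtained by bringing several subcritical ones together. We therefore replace $\nu/|x|$ by
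\[
 U_\mu:=\mu*|\cdot|^{-1},
\]
where $\mu$ is any finite signed Borel measure on $\R^d$, with total variation $\|\mu\|$. For a self-adjoint realisation $D^\mu$ of $D-U_\mu$ and $V\ge0$ we consider
\begin{equation}\label{projected}
 D^\mu(V):=P^\mu(D^\mu-V)P^\mu\quad\text{in }P^\mu\sL^2,\qquad P^\mu:=P_{[0,\infty)}(D^\mu).
\end{equation}
Here $P_{\mathcal I}(\cdot)$ denotes a spectral projector. Let $E_1\le E_2\le\dots$ be the negative eigenvalues of \eqref{projected}. We obtain three kinds of results.

\begin{enumerate}
\item[I.] For all $\mu$, all $\eps\in(0,1)$ and all $\gamma>0$ we have
\begin{align}
 \rank P_{(-\infty,0)}\big(D^\mu(V)\big)&\le N+C\int_{\R^d}\big(V^{d-\eps}+V^{d+\eps}\big)\dd x,\label{CLR}\\
 \sum_{j>N}|E_j|^\gamma&\le C\int_{\R^d}V^{d+\gamma}\dd x,\label{LT}
\end{align}
where $N$ and $C$ depend on $\mu$ only through an upper bound on $\|\mu\|$ (Theorems \ref{t:modulus} and \ref{t:eigenvalues}). There is thus no critical charge for these estimates. They remain uniform when supercritical nuclei shrink to points or collide.
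\item[II.] For $\mu\ge0$ with $\|\mu\|\le\nu_d$ the distinguished realisation satisfies \eqref{LT} with $N=0$ and a constant independent of $\mu$. For $\|\mu\|<\nu_d$ it also satisfies \eqref{CLR} with $N=\eps=0$ (Theorem \ref{t:critical}).
\item[III.] For compactly supported $\mu$ a supercritical net charge produces a virtual level in every realisation. At the critical charge, in contrast, the virtual level of \cite{MM2} disappears as soon as $\mu\ge0$ is not concentrated at one point (Theorem \ref{t:virtual}).
\end{enumerate}
The constants are not explicit. Table 1 lists what is known in addition to \eqref{CLR} and \eqref{LT}. Its first three rows refer to the distinguished realisation. A star means that $\mu$ is assumed to have compact support and that constants may depend on $\mu$.

\begin{center}
\begin{tabular}{l|ccc}
 & \eqref{LT} & \eqref{CLR} & virtual level\\ \hline
$\mu\ge0$, $\|\mu\|<\nu_d$ & $N=0$ & $N=\eps=0$ & no\\
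$\mu\ge0$, $\|\mu\|=\nu_d$, not a point charge & $N=0$ & $N=0\,^*$ & no$\,^*$\\
$\mu=\nu_d\delta_a$ (see \cite{MM1,MM2,MM3}) & $N=0$ & $N\ge1$ & yes\\
$|\mu(\R^d)|>\nu_d$ & --- & $N\ge1\,^*$ & yes$\,^*$
\end{tabular}\\ \medskip
Table 1
\end{center}

Inequality \eqref{LT} is of Hardy-Lieb-Thirring type, see \cite{EF,FLS,Frank09}. Comparisons of the Coulomb-Dirac operator with the Laplacian beyond those in \cite{MM1,MM3} were obtained in \cite{FMS} for a point charge and in \cite{FLT} for a screened subcritical point charge. Dirac operators with general charge distributions were constructed by Esteban, Lewin and S\'er\'e \cite{ELS}, whose conjecture on the lowest eigenvalue was recently proved by Ammari and Qiu \cite{AQ}.

The proof of I starts from the observation that, at all but a bounded number of length scales, a finite measure looks like a collection of well separated point charges. At these scales the one-centre problem yields a three annuli inequality, in the spirit of \cite{Simon}. Each of the remaining scales costs a bounded number of orthogonality conditions. For II we use two ideas from \cite{AQ}: the reduction to a two-centre inequality, and a transformation of spinors adapted to spheroidal coordinates. We need the two-centre inequality at zero mass, in both dimensions and with a remainder, so we include its proof.

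The precise statements are collected in Section \ref{s:results}. Each later section proves one of them.

\section{Main results}\label{s:results}

\subsection{Self-adjoint realisations}

We write $p:=\sqrt{-\Delta}$ and $r_a(x):=|x-a|$. The norms in $\sL^2(\R^d)$ and $\sL^2(\Omega)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_\Omega$. Herbst's inequality \cite{Herbst} states that
\begin{equation}\label{Herbst}
 \|r_a^{-s}\psi\|\le C_s\|p^s\psi\|,\qquad 0<s<d/2.
\end{equation}
Writing $r_a^{-1}=r_a^{s-1}r_a^{-s}$ and integrating in $a$, we get
\begin{equation}\label{U bound}
 \|p^{s-1}U_\mu\,p^{-s}\|\le C_s\|\mu\|,\qquad 0<s<1.
\end{equation}
In particular $D-U_\mu$ maps $\sH^{1/2}$ to $\sH^{-1/2}$.

Let $S\subset\R^d$ be finite. We call a self-adjoint operator $D^\mu$ a \emph{realisation with singular set $S$} if every $\psi\in\dom(D^\mu)$ belongs to $\sH^{1/2}_\loc(\R^d\setminus S)$ and satisfies $D^\mu\psi=(D-U_\mu)\psi$ in the sense of distributions on $\R^d\setminus S$. Nothing is assumed about the boundary conditions at $S$. They may couple different channels or different points. All operators on $\R^d$ considered in \cite{MM1,MM2,MM3} are realisations with $S=\{0\}$.

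A translation or dilation transforms a realisation into a multiple of a realisation for the image measure, and preserves $\|\mu\|$ and $\#S$. We refer to this fact as \emph{scaling}.

\subsection{A lower bound on the modulus for arbitrary charges}

For $\eps\in(0,1)$ let
\[
 T_\eps:=\min\{p^{1-\eps},p^{1+\eps}\}.
\]

\begin{thm}\label{t:modulus}
Let $\nu>0$, $n\in\mathbb N_0$ and $\eps\in(0,1)$. There exist $N\in\mathbb N$ and $c>0$, depending only on $d,\nu,n,\eps$, with the following property. For every $\mu$ with $\|\mu\|\le\nu$ and every realisation $D^\mu$ with $\#S\le n$, there is a subspace $\mathcal L\subset\dom\big(|D^\mu|^{1/2}\big)$ of codimension at most $N$ such that
\begin{equation}\label{modulus}
 \big\||D^\mu|^{1/2}\psi\big\|^2\ge c\,\|T_\eps^{1/2}\psi\|^2\qquad\text{for all }\psi\in\mathcal L.
\end{equation}
\end{thm}

\subsection{Estimates on the negative eigenvalues of \texorpdfstring{$D^\mu(V)$}{D(V)}}

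Let $V\ge0$ be a measurable function. Matrix potentials are covered by passing to the norm of their positive part. Whenever $D^\mu(V)$ appears we assume

\paragraph{Hypothesis A.} \emph{On $P^\mu\sL^2$ the form of $V$ has relative bound less than one with respect to the form of $D^\mu$.}
\medskip

Then \eqref{projected} is defined as a form sum. Every bounded $V$ is admissible.

\begin{thm}\label{t:eigenvalues}
Let $\|\mu\|\le\nu$ and let $D^\mu$ be a realisation with $\#S\le n$.
\begin{enumerate}
\item For $\eps\in(0,1)$ the estimate \eqref{CLR} holds with $N$ and $C$ depending only on $d,\nu,n,\eps$.
\item For $\gamma>0$ and $V\in\sL^{d+\gamma}$ the negative spectrum of $D^\mu(V)$ is discrete, and \eqref{LT} holds with $N$ and $C$ depending only on $d,\nu,n,\gamma$.
\end{enumerate}
\end{thm}

In particular, for $V\in\sL^{d-\eps}\cap\sL^{d+\eps}$ at most $N$ negative eigenvalues of $D^\mu(\alpha V)$ survive as $\alpha\to+0$.

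One cannot take $N=0$ in \eqref{LT} in general, even for smooth $U_\mu$. To see this, recall (see \cite{Thaller,MM2}) that for radial $U$ the expression $D-U$ decomposes into copies of
\begin{equation}\label{channel}
 \begin{pmatrix}-U&-\frac{\mathrm d}{\mathrm dr}-\frac\kappa r\\ \frac{\mathrm d}{\mathrm dr}-\frac\kappa r&-U\end{pmatrix}
 \quad\text{in }\sL^2(\R_+,\C^2),\qquad|\kappa|\in\nu_d+\mathbb N_0.
\end{equation}
Take $\kappa\ge1$ and a smooth function $\varphi$ equal to $0$ for $r\le1$ and to $-\pi/2$ for $r\ge2$. Put $U:=-\varphi'-\kappa r^{-1}\sin2\varphi$. Then \eqref{channel} annihilates $\varrho\,(\cos\varphi,\sin\varphi)^\intercal$, where $\varrho'/\varrho=\kappa r^{-1}\cos2\varphi$, and this function is square integrable. Moreover $U=U_\mu$, with $\mu$ a multiple of $p^{d-1}U\in\sL^1$. For a bounded, strictly positive $V\in\sL^{d+\gamma}$ the lowest eigenvalue of $D^\mu(\alpha V)$ is therefore at most $-c\alpha$. For small $\alpha$ this is incompatible with $N=0$.

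\subsection{Non-negative charges up to the critical value}

\begin{thm}\label{t:critical}
Let $\mu\ge0$ satisfy $\|\mu\|\le\nu_d$ and have no atom of mass $\nu_d$. Then $D-U_\mu$ is self-adjoint on $\{\psi\in\sH^{1/2}:(D-U_\mu)\psi\in\sL^2\}$. This \emph{distinguished} realisation has the following properties, with constants independent of $\mu$.
\begin{enumerate}
\item For $s\in(0,1)$ we have $|D^\mu|^s\ge c_s\,p^s$ with $c_s>0$. For $\gamma>0$,
\[
 \tr\big(D^\mu(V)\big)_-^\gamma\le C_\gamma\int_{\R^d}V^{d+\gamma}\dd x.
\]
\item If $\|\mu\|<\nu_d$, then $|D^\mu|\ge c\,\big(\nu_d-\|\mu\|\big)\,p$ with $c>0$, and
\[
 \rank P_{(-\infty,0)}\big(D^\mu(V)\big)\le C\big(\nu_d-\|\mu\|\big)^{-d}\int_{\R^d}V^d\dd x.
\]
\end{enumerate}
\end{thm}

For $d=3$ the self-adjointness is known from \cite{ELS}. The only excluded measures are $\nu_d\delta_a$, whose distinguished realisation and Lieb-Thirring inequalities are the subject of \cite{MM1,MM3}.

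\subsection{Existence of virtual levels}

Let $V_0(x):=(1+|x|)^{-2}$. We say that $D^\mu(0)$ has a \emph{virtual level} if $D^\mu(\alpha V_0)$ has negative spectrum for every $\alpha>0$. Note that $V_0\in\sL^{d-\eps}\cap\sL^{d+\eps}$ for all $\eps\in(0,1)$.

\begin{thm}\label{t:virtual}
Let $\mu$ have compact support.
\begin{enumerate}
\item If $|\mu(\R^d)|>\nu_d$, then $D^\mu(0)$ has a virtual level for every realisation.
\item If $\mu$ and $D^\mu$ are as in Theorem \ref{t:critical}, then $|D^\mu|\ge c_{\mu,\eps}T_\eps$ with $c_{\mu,\eps}>0$ for every $\eps\in(0,1)$. Hence \eqref{CLR} holds with $N=0$ and a constant depending on $\mu$ and $\eps$, and there is no virtual level.
\end{enumerate}
\end{thm}

Theorem 3, part I of \cite{MM2}, applied in the channel $\kappa=\nu_d$, provides a virtual level for $\mu=\nu_d\delta_a$. We thus arrive at

\begin{cor}
Let $\mu\ge0$ have compact support, and let $D^\mu$ be the distinguished realisation if $\|\mu\|\le\nu_d$ and any realisation otherwise. Then $D^\mu(0)$ has a virtual level if and only if $\|\mu\|>\nu_d$ or $\mu=\nu_d\delta_a$ for some $a\in\R^d$.
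\end{cor}

\section{Proof of Theorem \ref{t:modulus}}

Since $T_\eps$ decreases with $\eps$, we may assume $\eps\le1/2$. In this section all measures satisfy $\|\mu\|\le\nu$, and constants depend only on $d,\nu,n,\eps$ unless stated otherwise. For an open ball $B$, let $tB$ be the concentric ball with $t$ times the radius. We begin with two local lemmata.

\begin{lem}\label{l:local}
There exists $\delta_0>0$, depending only on $d$, with the following property. Let $B$ be a ball of radius $r$ with $|\mu|(3B)\le\delta_0$. Let $\chi\in\mathsf C_0^\infty(2B)$ satisfy $0\le\chi\le1$, $\chi=1$ on $B$ and $|\nabla\chi|\le2/r$. If $\phi\in\sH^{1/2}_\loc(2B)$ and both $\phi$ and $f:=(D-U_\mu)\phi$ belong to $\sL^2(2B)$, then
\[
 \|p^{3/4}\chi\phi\|\le CE^{3/4}\big(\|\phi\|_{2B}+E^{-1}\|f\|_{2B}\big)\qquad\text{for all }E\ge1/r.
\]
\end{lem}

\begin{proof}
Let $\mu'$ be the restriction of $\mu$ to $3B$ and $\Lambda:=(p^2+E^2)^{1/2}$. By \eqref{U bound} we can choose $\delta_0$ so that $\|\Lambda^{s-1}U_{\mu'}\Lambda^{-s}\|\le1/2$ for $s\in\{1/2,3/4\}$. The operator $(D+\ii E)\Lambda^{-1}$ is unitary. Hence for both values of $s$ the operator $\Lambda^{s-1}(D-U_{\mu'}+\ii E)\Lambda^{-s}$ has an inverse of norm at most $2$. Now $\chi\phi\in\sH^{1/2}$ solves
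\[
 (D-U_{\mu'}+\ii E)\chi\phi=g:=\chi f+[D,\chi]\phi+(U_{\mu-\mu'}+\ii E)\chi\phi.
\]
Since $|U_{\mu-\mu'}|\le\nu/r$ on $2B$, we have $\|g\|\le\|f\|_{2B}+CE\|\phi\|_{2B}$. By uniqueness in $\sH^{1/2}$, the function $\chi\phi$ coincides with the solution in $\sH^{3/4}$. Thus $\|\Lambda^{3/4}\chi\phi\|\le2E^{-1/4}\|g\|$.
\end{proof}

The growth rates of zero energy solutions for a point charge $m$ form the set
\[
 \mathcal B(m):=\big\{\pm\Re\sqrt{\kappa^2-m^2}:\ \kappa\in\nu_d+\mathbb N_0\big\}.
\]

\begin{lem}\label{l:annuli}
Let $\eta>0$. For every sufficiently large $L\in\mathbb N$, depending on $\eta$ and $\nu$, there exists $\delta\in(0,1)$, depending only on $d,\nu,\eta,L$, with the following property. Suppose that $|m|\le\nu$, $|s|\le1$, $\dist\big(s,\mathcal B(m)\big)\ge\eta$ and
\begin{equation}\label{almost point}
 |\mu|\big(\{\delta<|x|<1/\delta\}\big)\le\delta,\qquad\big|\mu\big(\{|x|\le\delta\}\big)-m\big|\le\delta.
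\end{equation}
Let $A_0:=\{1<|x|<\ee\}$ and $A:=\{\ee^{-L}<|x|<\ee^L\}$. Then
\begin{equation}\label{three annuli}
 \|\phi\|_{A_0}\le L^{-1}\big\||x|^{-1/2-s}\phi\big\|_A+\delta^{-1}\|(D-U_\mu)\phi\|_A
\end{equation}
for all $\phi\in\sH^{1/2}_\loc(A)$ for which the right hand side is finite.
\end{lem}

\begin{proof}
First let $\phi\in\sL^2(A)$ solve $(D-m/|x|)\phi=0$ in $A$. By \eqref{channel}, each partial wave $F$ of $\phi$, viewed as a function of $t=\ln r$, satisfies
\begin{equation}\label{M}
 F'=MF,\qquad M:=\begin{pmatrix}\kappa&m\\-m&-\kappa\end{pmatrix},\qquad M^2=\beta^2,\quad\beta:=\sqrt{\kappa^2-m^2}.
\end{equation}
For $G(t):=\ee^{-st}F(t)$, $T:=L-1$ and $t\in(0,1)$ we claim
\begin{equation}\label{G}
 |G(t)|\le\big(1+(2\nu+1)T\big)\ee^{-\eta T}\big(|G(t-T)|+|G(t+T)|\big).
\end{equation}
If $\Re\beta\ge|s|+\eta$, then $\beta$ is real and \eqref{G} follows from
\[
 F(t+T)+F(t-T)=2\cosh(\beta T)F(t).
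\]
Otherwise $\Re\beta\le|s|-\eta$. Then $|\kappa|\le\nu+1$ and
\[
 \|\ee^{\pm TM}\|=\big\|\cosh(\beta T)\pm\beta^{-1}\sinh(\beta T)M\big\|\le\big(1+(2\nu+1)T\big)\ee^{T\Re\beta}.
\]
In this case we use $F(t)=\ee^{TM}F(t-T)$ for $s>0$ and $F(t)=\ee^{-TM}F(t+T)$ for $s<0$.

The quantity $\||x|^{-1/2-s}\phi\|_A^2$ is the sum of $\int_{-L}^L|G|^2\dd t$ over all partial waves. Hence for large $L$ we obtain from \eqref{G}
\begin{equation}\label{exact annuli}
 \|\phi\|_{A_0}\le(2L)^{-1}\big\||x|^{-1/2-s}\phi\big\|_A.
\end{equation}

Fix such an $L\ge2$. Suppose that \eqref{three annuli} fails for some $\mu_j,m_j,s_j,\phi_j$ with $\delta_j\to0$, and normalise $\|\phi_j\|_{A_0}=1$. Then
\[
 \big\||x|^{-1/2-s_j}\phi_j\big\|_A\le L,\qquad\|(D-U_{\mu_j})\phi_j\|_A\to0.
\]
By Lemma \ref{l:local}, the sequence $(\phi_j)$ is eventually bounded in $\sH^{3/4}_\loc(A)$. Along a subsequence $m_j\to m$, $s_j\to s$, and $\phi_j\to\phi$ weakly in $\sL^2(A)$ and strongly in $\sL^2_\loc(A)$. We still have $\dist\big(s,\mathcal B(m)\big)\ge\eta$.

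By \eqref{U bound}, the potential of the part of $\mu_j$ in $\{\delta_j<|x|<1/\delta_j\}$, multiplied by $\phi_j$, tends to zero in distributions on $A$. The potential of the rest of $\mu_j$ tends to $m/|x|$ uniformly on $A$. So $(D-m/|x|)\phi=0$ in $A$, and \eqref{exact annuli} gives the contradiction $1\le1/2$.
\end{proof}

We now adapt a family of regions to $\mu$. Given a measure of mass at most $\nu$ on $\R$ and $\delta>0$, there is a non-empty set of at most $\nu/\delta+1$ points such that every component of its complement has mass at most $\delta$. We call these points \emph{$\delta$-quantiles}.

Take $\delta_0$-quantiles of each of the $d$ marginals of $|\mu|$, form their Cartesian product, and add $S$. This gives a set $Z$ with $\#Z\le z_0:=(\nu/\delta_0+1)^d+n$. For $k\in\mathbb Z$ let
\[
 \ell(x):=\dist(x,Z),\qquad\Omega_k:=\{\ee^k\le\ell<\ee^{k+1}\},\qquad\Omega_k^*:=\Omega_{k-1}\cup\Omega_k\cup\Omega_{k+1}.
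\]
For $x\notin Z$ the open cube with centre $x$ and side $\ell(x)$ misses $Z$. One of its coordinate projections therefore contains no quantile, so its $|\mu|$-measure is at most $\delta_0$. Thus Lemma \ref{l:local} applies to the ball $B_x$ with centre $x$ and radius $\ell(x)/6$.

The set $\Omega_k$ is covered by at most $C$ balls $\frac12B_x$ with $x\in\Omega_k$, and these satisfy $2B_x\subset\Omega_k^*$. Let $\Delta_y\phi:=\phi(\cdot+y)-\phi$. Using $\|\Delta_yg\|\le2|y|^{3/4}\|p^{3/4}g\|$, we get for $\phi\in\dom(D^\mu)$, $E\ge\ee^{-k}$ and $|y|\le\ee^k/12$
\begin{equation}\label{difference}
 \|\Delta_y\phi\|_{\Omega_k}\le C\big(E|y|\big)^{3/4}\big(\|\phi\|_{\Omega_k^*}+E^{-1}\|D^\mu\phi\|_{\Omega_k^*}\big).
\end{equation}

For $\psi\in\dom\big(|D^\mu|^{1/2}\big)$ we put
\[
 q:=\big\||D^\mu|^{1/2}\psi\big\|,\qquad X_k:=\ee^{-k/2}\|\psi\|_{\Omega_k},\qquad\psi_k:=P_{[-\ee^{-k},\ee^{-k}]}(D^\mu)\psi.
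\]
By the spectral theorem,
\begin{equation}\label{splitting}
 \|\psi-\psi_k\|\le\ee^{k/2}q,\qquad\ee^k\|D^\mu\psi_k\|\le\ee^{k/2}q.
\end{equation}

\begin{lem}\label{l:bad scale}
For every $k$ there are at most $C$ bounded linear functionals on $\sL^2$ such that every $\psi\in\dom\big(|D^\mu|^{1/2}\big)$ annihilated by them satisfies
\[
 X_k\le(2\ee)^{-1}\max_{|j-k|\le1}X_j+Cq.
\]
\end{lem}

\begin{proof}
Tile $\R^d$ by cubes of diameter $h\ee^k$, where $h\le1/12$. Require $\psi$ to have mean zero on each cube meeting $\Omega_k$. These are at most $Ch^{-d}$ conditions. For almost every $x\in\Omega_k$ they imply
\[
 |\psi(x)|^2\le C(h\ee^k)^{-d}\int_{|y|\le h\ee^k}|\Delta_y\psi(x)|^2\dd y.
\]
We integrate over $\Omega_k$ and use \eqref{splitting}, together with \eqref{difference} for $\phi=\psi_k$ and $E=\ee^{-k}$. This gives $\|\psi\|_{\Omega_k}\le Ch^{3/4}\|\psi\|_{\Omega_k^*}+C\ee^{k/2}q$. It remains to choose $h$ small.
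\end{proof}

The next lemma is the central step. It shows that the conditions of Lemma \ref{l:bad scale} are needed only for a bounded number of $k$.

\begin{lem}\label{l:weights}
There is a subspace $\mathcal L\subset\dom\big(|D^\mu|^{1/2}\big)$ of codimension at most $N=N(d,\nu,n,\eps)$ on which
\begin{equation}\label{X bound}
 X_k\le C\ee^{\eps|k|/4}q\qquad\text{for all }k\in\mathbb Z.
\end{equation}
\end{lem}

\begin{proof}
The inequality $0<\Re\sqrt{\kappa^2-m^2}\le2$ forces $|m|<\kappa\le|m|+2$. So $\mathcal B(m)\cap[-2,2]$ has at most five elements. Let $\eta:=\eps/(50z_0)$. Given at most $z_0$ values of $m$, every subinterval of $[-1,1]$ of length $\eps/4$ then contains a point at distance at least $\eta$ from all the sets $\mathcal B(m)$. Let $L$ and $\delta$ be as in Lemma \ref{l:annuli}. The value of $L$ will be fixed below.

\emph{The weight.} Fix $J\in\mathbb N$. Let $\mathcal T\subset\R$ consist of
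\begin{itemize}
\item the points $0$ and $-J$;
\item the numbers $\ln|a-b|$ for distinct $a,b\in Z$;
\item for each $a\in Z$, $\delta$-quantiles of the image under $\ln r_a$ of the restriction of $|\mu|$ to $\R^d\setminus\{a\}$.
\end{itemize}
Then $\#\mathcal T\le2+z_0^2+z_0(\nu/\delta+1)$.

In each component $I$ of $\R\setminus\mathcal T$ fix a point $t_I$, and let $m_{a,I}:=\mu(\{r_a\le\ee^{t_I}\})$. Choose $s_I$ at distance at least $\eta$ from $\bigcup_{a\in Z}\mathcal B(m_{a,I})$ so that
\[
 s_I\in\begin{cases}[0,\eps/4],&\text{for }I\subset(0,\infty);\\ [-\eps/4,0],&\text{for }I\subset(-J,0);\\ [-1,-1/2],&\text{for }I\subset(-\infty,-J).\end{cases}
\]
Let $w$ be the continuous function with $w(0)=1$ and $(\ln w)'=s_I$ on $I$. Then $w\ge1$, and $w(k)\le\ee^{\eps|k|/4}$ for $k\ge-J$. Since $X_k\le\ee^{-k/2}\|\psi\|$, the choice of $s_I$ to the left of $-J$ guarantees
\[
 X:=\sup_{k\in\mathbb Z}X_k/w(k)<\infty.
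\]

\emph{Good scales.} Let $L':=\max\{L+2,\ln(1/\delta)\}$. We call $k\in\mathbb Z$ good if $\dist(k,\mathcal T)>L'$. Let $k\in I$ be good and $a\in Z$. The image of $\mu$ under $x\mapsto\ee^{-k}(x-a)$ satisfies \eqref{almost point} with $m=m_{a,I}$. Every $b\in Z$ satisfies $|a-b|<\ee^{k-L'}$ or $|a-b|>\ee^{k+L'}$. Therefore
\[
 r_a/2\le\ell\le r_a\quad\text{on}\quad A_{a,k}:=\{\ee^{k-L}<r_a<\ee^{k+L}\},
\]
and in particular $A_{a,k}$ misses $S$. We apply the rescaled inequality \eqref{three annuli} to $\psi_k$ and return to $\psi$ by \eqref{splitting}:
\[
 \ee^{-k/2}\|\psi\|_{\{\ee^k<r_a<\ee^{k+1}\}}\le L^{-1}\big\|r_a^{-1/2}(\ee^{-k}r_a)^{-s_I}\psi\big\|_{A_{a,k}}+C_Lq.
\]
Up to a null set, the annuli on the left cover $\Omega_k$ as $a$ runs through $Z$. The set $A_{a,k}$ is covered by the $\Omega_j$ with $|j-k|\le L+1$. Hence
\[
 X_k\le C_1L^{-1/2}\max_{|j-k|\le L+1}\ee^{-s_I(j-k)}X_j+C_Lq,
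\]
where $C_1$ depends only on $z_0$. We now fix $L$ so that $C_1L^{-1/2}\le1/2$. For the indices in the maximum we have $w(j)=w(k)\ee^{s_I(j-k)}$. It follows that
\begin{equation}\label{contraction}
 X_k/w(k)\le X/2+Cq.
\end{equation}

\emph{The remaining scales.} At most $(2L'+1)\#\mathcal T$ integers are not good. For each of them we impose the conditions of Lemma \ref{l:bad scale}. This defines a closed subspace $\mathcal L_J$ of the Hilbert space $\dom\big(|D^\mu|^{1/2}\big)$ of codimension at most $N$, with $N$ independent of $J$. As $|(\ln w)'|\le1$, on $\mathcal L_J$ the bound \eqref{contraction} holds for all $k$. So $X\le2Cq$, which proves \eqref{X bound} on $\mathcal L_J$ for $k\ge-J$.

\emph{The limit $J\to\infty$.} In the graph scalar product of $|D^\mu|^{1/2}$, let $e_{J,1},\dots,e_{J,N}$ be an orthonormal basis of $\mathcal L_J^\perp$, padded with zeros. Along a subsequence $e_{J,i}\to e_i$ weakly for every $i$. Let $\mathcal L:=\{e_1,\dots,e_N\}^\perp$. The projections of any $\psi\in\mathcal L$ onto $\mathcal L_J$ converge to $\psi$ in the graph norm. For each fixed $k$ we can thus pass to the limit in \eqref{X bound}.
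\end{proof}

\begin{proof}[Proof of Theorem \ref{t:modulus}]
Let $\psi\in\mathcal L$, $l\in\mathbb Z$ and $|y|=\ee^l$. We claim
\begin{equation}\label{Nikolskii}
 \|\Delta_y\psi\|\le C\ee^{l/2+\eps|l|/4}q.
\end{equation}
On $\{\ell<\ee^{l+3}\}$ the norm of $\Delta_y\psi$ is at most $2\|\psi\|_{\{\ell<\ee^{l+4}\}}$. By \eqref{X bound} this is bounded by the right hand side of \eqref{Nikolskii}.

On $\Omega_k$ with $k\ge l+3$ we have $|y|\le\ee^k/12$, and we write
\[
 \psi=(\psi-\psi_l)+\psi_k+\sum_{j=l}^{k-1}(\psi_j-\psi_{j+1}).
\]
By \eqref{splitting}, the first term contributes at most $2\ee^{l/2}q$ on the union of all these $\Omega_k$. For the second term, \eqref{difference} with $E=\ee^{-k}$, \eqref{splitting} and \eqref{X bound} give
\[
 \sum_{k\ge l+3}\|\Delta_y\psi_k\|_{\Omega_k}\le Cq\sum_{k\ge l}\ee^{3(l-k)/4}\ee^{k/2+\eps|k|/4}\le C\ee^{l/2+\eps|l|/4}q.
\]
For the third term fix $j\ge l$. We apply \eqref{difference} to $\psi_j-\psi_{j+1}$ with $E=\ee^{-j}$, and add the squares over $k\ge\max\{j+1,l+3\}$. The $\Omega_k^*$ have bounded overlap, so this $j$ contributes at most
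\[
 C\ee^{3(l-j)/4}\|\psi_j-\psi_{j+1}\|\le C\ee^{3(l-j)/4}\ee^{j/2}q.
\]
The sum over $j\ge l$ is at most $C\ee^{l/2}q$. This proves \eqref{Nikolskii}.

Let $y$ point along each coordinate axis in turn. Plancherel's theorem and \eqref{Nikolskii} then yield
\[
 \int_{\ee^{-l-1}<|\xi|\le\ee^{-l}}|\widehat\psi(\xi)|^2\dd\xi\le C\ee^{l+\eps|l|/2}q^2.
\]
On this shell the symbol of $T_\eps$ is at most $\ee^{-l-\eps|l|}$. Summation over $l$ gives \eqref{modulus}.
\end{proof}

\section{Proof of Theorem \ref{t:eigenvalues}}\label{s:eigenvalues}

For a quadratic form $\mathfrak a$ let $\mathcal N(\mathfrak a)$ be the supremum of the dimensions of subspaces on which $\mathfrak a$ is negative definite. We use the Cwikel-Lieb-Rozenblum inequality for fractional Laplacians (see \cite{Daubechies,Frank14}):
\begin{equation}\label{fractional CLR}
 \mathcal N(p^s-W)\le C_s\int W^{d/s}\dd x,\qquad0<s<d,\quad W\ge0.
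\end{equation}

\begin{proof}[Proof of Theorem \ref{t:eigenvalues}]
Apply Theorem \ref{t:modulus} with $\eps':=\eps/(d+1)$. Let $\tau\ge0$ and $W:=(V-\tau)_+$. Intersecting a negative subspace of $D^\mu(V)+\tau$ with $\mathcal L$, we find
\[
 n(\tau):=\rank P_{(-\infty,-\tau)}\big(D^\mu(V)\big)\le N+\mathcal N(cT_{\eps'}-W).
\]
Split $\psi=\psi'+\psi''$ according to $p\le1$ and $p>1$, and use $|\psi|^2\le2|\psi'|^2+2|\psi''|^2$. This gives
\[
 \mathcal N(cT_{\eps'}-W)\le\mathcal N(cp^{1+\eps'}-2W)+\mathcal N(cp^{1-\eps'}-2W).
\]
Both exponents $d/(1\pm\eps')$ lie in $[d-\eps,d+\eps]$. Hence \eqref{fractional CLR} and scaling imply, for every $t>0$,
\[
 n(\tau)\le N+C\int\big(t^\eps W^{d-\eps}+t^{-\eps}W^{d+\eps}\big)\dd x.
\]
The choice $\tau=0$, $t=1$ is \eqref{CLR}.

For part 2 take $\eps<\min\{\gamma,1\}$ and $t=\tau>0$. Then
\[
 n(\tau)\le N+2C\tau^{-\eps}\int_{\{V>\tau\}}V^{d+\eps}\dd x<\infty.
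\]
Inserting this into
\begin{equation}\label{layer cake}
 \sum_{j>N}|E_j|^\gamma=\gamma\int_0^\infty\tau^{\gamma-1}\big(n(\tau)-N\big)_+\dd\tau
\end{equation}
and integrating first in $\tau$, we obtain \eqref{LT}.
\end{proof}

\section{Proof of Theorem \ref{t:critical}}

Let $B_R$ be the open ball of radius $R$ about the origin and let $\omega_\eps(r):=\min\{r^{-1+\eps},r^{-1-\eps}\}$. We denote by $\dot\sH^{1/2}$ the completion of $\mathsf C_0^\infty$ with respect to $\|p^{1/2}\cdot\|$.

\begin{lem}\label{l:two centres}
Let $a,b\in\R^d$ and $\varphi\in\dot\sH^{1/2}$ with $r_a^{1/2}D\varphi\in\sL^2$. Then
\[
 \mathcal R_{a,b}[\varphi]:=\int r_a|D\varphi|^2\dd x-\nu_d^2\int\frac{|\varphi|^2}{r_b}\dd x\ge0.
\]
If $|a|,|b|\le1$ and $\eps\in(0,1)$, then
\begin{equation}\label{remainder}
 \int\omega_\eps(r_b)|\varphi|^2\dd x\le C_\eps\big(\mathcal R_{a,b}[\varphi]+\|\varphi\|_{B_8}^2\big).
\end{equation}
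\end{lem}

\begin{proof}
By \eqref{Herbst} all terms are continuous in $b$, so we may assume $2l:=|a-b|>0$. Since $r_a^{-1/2}\varphi\in\sL^2$, cutting off near $a$ and near infinity produces errors which tend to zero. So we may take $\varphi\in\sH^1$ with compact support. By density we may further assume that $\varphi$ is smooth and vanishes near $\{a,b\}$ if $d=2$, and near the line through $a$ and $b$ if $d=3$.

\emph{Reduction to a plane.} Let $z$ be the coordinate along this line, with $z=-l$ at $a$ and $z=l$ at $b$. For $d=2$ let $\rho\in\R$ be the transversal coordinate and put $j:=0$. For $d=3$ the operator $D$ splits into $\mp\ii\boldsymbol\sigma\cdot\nabla$. We use cylindrical coordinates $(z,\rho,\theta)$ and treat separately the spinors
\[
 (2\pi\rho)^{-1/2}\big(\ee^{\ii(j-1/2)\theta}f_1(z,\rho),\ \ee^{\ii(j+1/2)\theta}f_2(z,\rho)\big)^\intercal,\qquad j\in\mathbb Z+1/2.
\]
In both dimensions, after a constant unitary change of basis in $\C^2$, we are left with
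\[
 D_j:=-\ii\sigma_1\partial_z-\ii\sigma_2\partial_\rho+j\sigma_3/\rho
\]
acting on $f=(f_1,f_2)^\intercal\in\sL^2(\mathrm dz\dd\rho)$.

\emph{Spheroidal coordinates.} Following \cite{AQ} we set
\[
 z+\ii\rho=l\cosh(u+\ii v),\qquad\zeta_+:=\sqrt{2l}\cosh\frac{u+\ii v}2,\qquad\zeta_-:=\sqrt{2l}\sinh\frac{u+\ii v}2.
\]
For $d=3$ the range of $(u,v)$ is $\R_+\times(0,\pi)$. For $d=2$ we take $\R\times[0,2\pi]$, which covers the plane twice, and include a factor $1/2$ in the measure $\mathrm du\dd v$. The derivative of the coordinate map is $\zeta_+\zeta_-$, and
\[
 |\zeta_+|^2=r_a,\qquad|\zeta_-|^2=r_b=l(\cosh u-\cos v),\qquad\frac{\zeta_+\overline{\zeta_-}}\rho=\frac1{\sin v}-\frac\ii{\sinh u}.
\]
Let $\Phi:=(\zeta_+f_1,\overline{\zeta_+}f_2)^\intercal$. Since $\zeta_+$ is holomorphic,
\[
 \ii r_a\binom{\overline{\zeta_-}\,(D_jf)_2}{\zeta_-\,(D_jf)_1}=\Big(\partial_u-\frac{j\sigma_1}{\sinh u}+A_j\Big)\Phi,\qquad A_j:=\ii\sigma_3\partial_v+\frac{j\sigma_2}{\sin v}.
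\]
The operator $A_j$ is symmetric, commutes with $\partial_u$ and anticommutes with $\sigma_1$. Hence the cross terms vanish, and with norms taken in $\sL^2(\mathrm du\dd v)$,
\[
 \int r_a|D\varphi|^2\dd x=\Big\|\Big(\partial_u-\frac{j\sigma_1}{\sinh u}\Big)\Phi\Big\|^2+\|A_j\Phi\|^2,\qquad\int\frac{|\varphi|^2}{r_b}\dd x=\|\Phi\|^2.
\]

We have $\|A_j\Phi\|\ge(|j|+1/2)\|\Phi\|$. For $d=2$ this holds because $\Phi$ is $2\pi$-antiperiodic in $v$. For $d=3$,
\[
 A_j^2=-\partial_v^2+\frac{j^2-j\sigma_1\cos v}{\sin^2v}.
\]
Up to $v\mapsto\pi-v$, each of its two scalar components has the positive formal eigenfunction $\sin^{|j|}(v/2)\cos^{|j|+1}(v/2)$ with eigenvalue $(|j|+1/2)^2$. The bound follows from the ground state representation. Consequently
\begin{equation}\label{R lower}
 \mathcal R_{a,b}[\varphi]\ge\Big\|\Big(\partial_u-\frac{j\sigma_1}{\sinh u}\Big)\Phi\Big\|^2+\big((|j|+1/2)^2-\nu_d^2\big)\|\Phi\|^2\ge0.
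\end{equation}

\emph{The remainder.} Now let $|a|,|b|\le1$, so that $l\le1$. Define $u_0>1$ by $l\cosh u_0=2$. For $u>0$ we have $r_b\le8\ee^{u-u_0}$, and for $u\ge u_0$ we have $r_b\ge\ee^{u-u_0}/2$. Thus $r_b\,\omega_\eps(r_b)\le8\ee^{-\eps|u-u_0|}$. The region $u_0<u<u_0+1$ lies in $B_8\cap\{r_b\ge1\}$. So it suffices to prove
\begin{equation}\label{one-dimensional}
 \int_{u>0}\ee^{-\eps|u-u_0|}|\Phi|^2\le C_\eps\Big(\mathcal R_{a,b}[\varphi]+\int_{u_0<u<u_0+1}|\Phi|^2\Big).
\end{equation}
For $|j|\ge3/2$ this follows from the last term of \eqref{R lower}.

Let $|j|\le1/2$. Fix $v$ and let $h(u)$ be a component of $\Phi$ in an eigenbasis of $\sigma_1$. Put $g:=h'-|j|h/\sinh u$. An integration by parts shows that $\|g\|\le\big\|h'+|j|h/\sinh u\big\|$. Hence for both components the first term of \eqref{R lower} controls $g$. With $\tau(u):=\tanh^{|j|}(u/2)$ we have $(h/\tau)'=g/\tau$. The function $\tau$ is non-decreasing and lies between $1/2$ and $1$ for $u\ge1$. Therefore
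\[
 |h(u)|^2\le8|h(u')|^2+8|u-u'|\int_0^\infty|g|^2\qquad\text{for }u>0,\ u'\ge1.
\]
Averaging over $u'\in(u_0,u_0+1)$ and integrating against $\ee^{-\eps|u-u_0|}\dd u\dd v$ gives \eqref{one-dimensional}.
\end{proof}

Let now $\mu\ge0$ with $0<\nu:=\|\mu\|\le\nu_d$. For $\psi\in\sH^{1/2}$ define
\[
 f:=(D-U_\mu)\psi,\qquad\mathcal E[\psi]:=|\langle\psi,f\rangle|+\|p^{-1/2}f\|^2,
\]
\[
 \psi^a:=\nu D^{-1}(\psi/r_a),\qquad\widetilde\psi:=D^{-1}U_\mu\psi=\frac1\nu\int\psi^a\dd\mu(a).
\]
By \eqref{U bound} the functions $\psi^a$ are bounded in $\dot\sH^{1/2}$. We measure their variance by
\[
 \mathcal V[\psi]:=\frac1\nu\iint U_\mu|\psi^a-\widetilde\psi|^2\dd x\dd\mu(a).
\]

\begin{lem}\label{l:defect}
With constants independent of $\mu$ and $\psi$ we have
\begin{equation}\label{defect}
 (\nu_d-\nu)\|p^{1/2}\psi\|^2+\mathcal V[\psi]\le C\mathcal E[\psi].
\end{equation}
If $\supp\mu\subset\overline{B_1}$ and $\eps\in(0,1)$, then also
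\begin{equation}\label{defect 2}
 \|T_\eps^{1/2}\psi\|^2\le C_\eps\big(\mathcal E[\psi]+\|\psi\|_{B_8}^2\big).
\end{equation}
\end{lem}

For $\mu=0$ both inequalities hold trivially, with $\mathcal V:=0$.

\begin{proof}
Let $g:=D^{-1}f=\psi-\widetilde\psi$ and
\[
 \mathcal R:=\frac1\nu\iint\mathcal R_{a,b}[\psi^a]\dd\mu(a)\dd\mu(b)\ge0.
\]
Since $D\psi^a=\nu\psi/r_a$, we have
\[
 \mathcal R=\nu^2\int U_\mu|\psi|^2\dd x-\nu_d^2\int U_\mu|\psi-g|^2\dd x-\nu_d^2\mathcal V[\psi].
\]
Using $U_\mu\psi=D\psi-f$, we deduce
\begin{equation}\label{key}
\begin{split}
 &(\nu_d^2-\nu^2)\int U_\mu|\psi|^2\dd x+\nu_d^2\mathcal V[\psi]+\mathcal R\\
 &\qquad\le2\nu_d^2\Re\langle U_\mu\psi,g\rangle=2\nu_d^2\Re\big(\langle\psi,f\rangle-\langle f,g\rangle\big)\le2\nu_d^2\mathcal E[\psi].
\end{split}
\end{equation}
By \eqref{U bound} we have $U_\mu\le Cp$, so $\|p^{1/2}\widetilde\psi\|^2\le C\int U_\mu|\psi|^2\dd x$. Together with $\|p^{1/2}g\|^2\le\mathcal E[\psi]$ this proves \eqref{defect}.

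Let $\supp\mu\subset\overline{B_1}$, so that $\nu\le9U_\mu$ on $B_8$. We apply \eqref{remainder} to $\psi^a$ and integrate against $\nu^{-1}\mathrm d\mu(a)\dd\mu(b)$. By Jensen's inequality,
\[
 \iint\omega_\eps(r_b)|\widetilde\psi|^2\dd x\dd\mu(b)\le C_\eps\big(\mathcal R+9\mathcal V[\psi]+\nu\|\widetilde\psi\|_{B_8}^2\big).
\]
We estimate $\mathcal R$ and $\mathcal V$ by \eqref{key}. The terms with $g$ are estimated by \eqref{Herbst}, since $\omega_\eps(r)\le1/r$. This gives
\[
 \iint\omega_\eps(r_b)|\psi|^2\dd x\dd\mu(b)\le C_\eps\big(\mathcal E[\psi]+\|\psi\|_{B_8}^2\big).
\]
Next we apply the dual of \eqref{Herbst}, with $s=(1+\eps)/2$ to the part of $\psi/r_b$ in $\{r_b\le1\}$ and with $s=(1-\eps)/2$ to the rest:
\[
 \big\|T_\eps^{1/2}D^{-1}(\psi/r_b)\big\|^2\le C_\eps\int\omega_\eps(r_b)|\psi|^2\dd x.
\]
As $\psi=g+\int D^{-1}(\psi/r_b)\dd\mu(b)$ and $T_\eps\le p$, the last two bounds imply \eqref{defect 2}.
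\end{proof}

\begin{proof}[Proof of Theorem \ref{t:critical}]
For $r>0$ let $\sum_i\chi_i^2=1$ be a smooth partition of unity consisting of lattice translates of one function supported in a ball of radius $r$. For $|\sigma|\le1/2$ the sum $\sum_i\|\chi_i\psi\|_{\sH^\sigma}^2$ is equivalent to $\|\psi\|_{\sH^\sigma}^2$. Let $\mu_i$ be the restriction of $\mu$ to the concentric ball of radius $2r$. Then
\begin{equation}\label{localisation}
 (D-U_{\mu_i})\chi_i\psi=\chi_i(D-U_\mu)\psi+\big([D,\chi_i]+\chi_iU_{\mu-\mu_i}\big)\psi,
\end{equation}
and the last bracket is a matrix function bounded by $C/r$.

\emph{Self-adjointness.} There are $r>0$ and $\nu'<\nu_d$ such that $\|\mu_i\|\le\nu'$ for all $i$. Indeed, either $\|\mu\|<\nu_d$ or $\supp\mu$ contains two points. By \eqref{defect},
\[
 \|p^{1/2}\chi_i\psi\|\le C_{\nu'}\big\|p^{-1/2}(D-tU_{\mu_i})\chi_i\psi\big\|,\qquad t\in[0,1].
\]
For distributions supported in a ball of radius $r$ we have $\|p^{-1/2}\cdot\|\le C_r\|\cdot\|_{\sH^{-1/2}}$. So \eqref{localisation} gives, uniformly in $t\in[0,1]$,
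\[
 \|\psi\|_{\sH^{1/2}}\le C_\mu\big(\|(D-tU_\mu\pm\ii)\psi\|_{\sH^{-1/2}}+\|\psi\|\big).
\]
The last term can be absorbed, because $\|\psi\|^2=\big|\Im\langle\psi,(D-tU_\mu\pm\ii)\psi\rangle\big|$. By the method of continuity the operators $D-U_\mu\pm\ii:\sH^{1/2}\to\sH^{-1/2}$ are bijective. This implies the self-adjointness.

\emph{A uniform regularity estimate.} From now on $r=1/2$ and no constant depends on $\mu$. Let $\psi\in\dom(D^\mu)$. We apply a translate of \eqref{defect 2} to $\mu_i$ and $\chi_i\psi$, use \eqref{localisation}, and sum over $i$. For $\sigma=(1-\eps)/2$ this gives $\|\psi\|_{\sH^\sigma}\le C_\sigma(\|\psi\|+\|D^\mu\psi\|)$. The hypotheses of the theorem are invariant under scaling, so
\begin{equation}\label{graph}
 \|p^\sigma\psi\|\le C_\sigma E^\sigma\big(\|\psi\|+E^{-1}\|D^\mu\psi\|\big),\qquad E>0,\quad0<\sigma<1/2.
\end{equation}
Letting $E\to0$ we see that $\ker D^\mu=\{0\}$. Hence $\psi=\sum_{j\in\mathbb Z}\phi_j$ with $\phi_j:=P_{(\ee^{j-1},\ee^j]}\big(|D^\mu|\big)\psi$. By \eqref{graph} and \eqref{U bound},
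\begin{equation}\label{pieces}
 \|p^\sigma\phi_j\|\le C_\sigma\ee^{\sigma j}\|\phi_j\|,\qquad\|p^{-3/4}D^\mu\phi_j\|\le C\|p^{1/4}\phi_j\|\le C\ee^{j/4}\|\phi_j\|.
\end{equation}

\emph{Summation.} Suppose that $s_0<s_*<s_1$ and $\|p^{s_i}g_j\|\le\ee^{(s_i-s_*)j}c_j$ for $i=0,1$ and all $j$. Then the part of $p^{s_*}g_j$ with $\ee^{l-1}<p\le\ee^l$ has norm at most $C\ee^{-c|l-j|}c_j$. By Young's inequality,
\[
 \Big\|p^{s_*}\sum_jg_j\Big\|^2\le C\sum_jc_j^2.
\]
We use this twice, together with \eqref{pieces}. First take $g_j=\phi_j$, $s_0=0$, $s_*=s/2$, $s_1\in(s/2,1/2)$ and $c_j=C\ee^{sj/2}\|\phi_j\|$. The result is $|D^\mu|^s\ge c_sp^s$. Then take $g_j=D^\mu\phi_j$, $s_0=-3/4$, $s_*=-1/2$, $s_1=0$ and $c_j=C\ee^{j/2}\|\phi_j\|$. The result is $\|p^{-1/2}D^\mu\psi\|\le C\||D^\mu|^{1/2}\psi\|$, and hence
\begin{equation}\label{E bound}
 \mathcal E[\psi]\le C\big\||D^\mu|^{1/2}\psi\big\|^2\qquad\text{for all }\psi\in\dom(D^\mu).
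\end{equation}

\emph{Conclusion.} Since $\dom(D^\mu)$ is a form core, \eqref{defect} and \eqref{E bound} give the operator inequality of part 2. The eigenvalue bound there follows from \eqref{fractional CLR}. For part 1 we argue as in \cite{Frank09}. We have $|D^\mu|+\tau\ge\tau^{1-s}|D^\mu|^s\ge c_s\tau^{1-s}p^s$, so by \eqref{fractional CLR}
\[
 \rank P_{(-\infty,-2\tau)}\big(D^\mu(V)\big)\le C_s\tau^{d-d/s}\int_{\{V>\tau\}}V^{d/s}\dd x.
\]
We choose $s<1$ with $d/s<d+\gamma$ and use \eqref{layer cake} with $N=0$.
\end{proof}

\section{Proof of Theorem \ref{t:virtual}}

Scaling changes $V_0$ and $T_\eps$ only by bounded factors, so we may assume $S\cup\supp\mu\subset B_1$.

\begin{proof}[Proof of Theorem \ref{t:virtual}, part 1]
Let $m:=\mu(\R^d)$ and let $\mathfrak d$ be the expression \eqref{channel} with $U=m/r$ and $\kappa=\nu_d$. Let $\mathcal J$ be an isometry of $\sL^2(\R_+,\C^2)$ onto a corresponding partial wave subspace, so that $(D-m/|x|)\mathcal J=\mathcal J\mathfrak d$.

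For $z:=1+\ii\vartheta$ with $0<\vartheta\le1$, let $F$ be a solution of $\mathfrak dF=zF$ which is square integrable at infinity and has $|F(1)|=1$. In the variable $t=\ln r$ the equation reads $F'=\big(M+O(\ee^t)\big)F$, with $M$ from \eqref{M}. Since $|m|>\kappa$, the group $\ee^{tM}$ is bounded. By Gronwall's inequality
\begin{equation}\label{F bounded}
 |F(r)|\le C\quad\text{for }0<r\le2,\quad\text{uniformly in }\vartheta.
\end{equation}
For each $\vartheta$ the function $F$ is also bounded on $[2,\infty)$, as $F$ and $F'$ are square integrable there.

Moreover $\|F\|\to\infty$ as $\vartheta\to0$. Otherwise a locally uniform limit would give a non-zero square integrable solution of $\mathfrak dF=F$, which we may take real. It would be an eigenfunction of some self-adjoint realisation of $\mathfrak d$. But by Theorem 2 of \cite{MM2} all these realisations have purely absolutely continuous spectrum.

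Let $\chi$ and $\zeta$ be smooth functions of $r$ with values in $[0,1]$. Let $\chi=0$ for $r\le2$ and $\chi=1$ for $r\ge3$, and let $\zeta=0$ for $r\le1$ and $\zeta=1$ for $r\ge2$. For $R\ge3$ put
\[
 \phi_R:=\chi\,\mathcal J\big(F(\cdot/R)\big),\qquad\widetilde\phi_R:=\mathcal J\big((\zeta F)(\cdot/R)\big).
\]
These functions belong to $\sH^1$ and vanish in $B_2$. By the definition of a realisation they lie in $\dom\big((D^\mu)^*\big)=\dom(D^\mu)$. For $|x|\ge2$ we have $\big|U_\mu-m/|x|\big|\le C|x|^{-2}$. Thus \eqref{F bounded} gives, with $C$ independent of $\vartheta$,
\[
 \|\phi_R-\widetilde\phi_R\|\le CR^{1/2},\qquad\|(D^\mu-z/R)\widetilde\phi_R\|\le CR^{-1/2}+CR^{-3/2}\|F\|.
\]
Since $\dist\big(z/R,(-\infty,0]\big)\ge1/R$, it follows that
\[
 \limsup_{R\to\infty}R^{-1/2}\big\|P_{(-\infty,0]}(D^\mu)\phi_R\big\|\le2C.
\]
On the other hand $R^{-1/2}\|\phi_R\|\to\|F\|$. We fix $\vartheta$ so that $\|F\|>2C$ and write $P_+:=P_{(0,\infty)}(D^\mu)$. Then
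\begin{equation}\label{positive part}
 \liminf_{R\to\infty}R^{-1/2}\|P_+\phi_R\|>0.
\end{equation}

Next, $(D^\mu-z/R)\phi_R=V_0^{1/2}h_R$ with
\[
 h_R:=(1+|x|)\Big([D,\chi]+\chi\,\big(m/|x|-U_\mu\big)\Big)\mathcal J\big(F(\cdot/R)\big).
\]
The functions $F(\cdot/R)$ are uniformly bounded and, by the differential equation, equicontinuous on compact subsets of $\R_+$. The factor in front of $\mathcal J$ vanishes in $B_2$ and is $O(1/|x|)$. Hence the family $(h_R)_{R\ge3}$ is precompact in $\sL^2$.

Suppose that $D^\mu(\alpha V_0)\ge0$ for some $\alpha>0$. By duality $K:=(D^\mu)^{-1/2}P_+V_0^{1/2}$ is then bounded, and
\[
 R^{-1/2}P_+\phi_R=(RD^\mu)^{1/2}(RD^\mu-z)^{-1}P_+\,Kh_R.
\]
The operators $(RD^\mu)^{1/2}(RD^\mu-z)^{-1}P_+$ are uniformly bounded and tend to zero strongly as $R\to\infty$. The convergence is therefore uniform on the precompact set $\{Kh_R\}$. This contradicts \eqref{positive part}.
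\end{proof}

\begin{proof}[Proof of Theorem \ref{t:virtual}, part 2]
For $\|\mu\|<\nu_d$ the lower bound follows from Theorem \ref{t:critical}, since $T_\eps\le p$. So let $\|\mu\|=\nu_d$. Then $\mu$ is not concentrated at one point.

If the lower bound fails, there are $\psi_n\in\dom(D^\mu)$ with $\|T_\eps^{1/2}\psi_n\|=1$ and $\||D^\mu|^{1/2}\psi_n\|\to0$. By \eqref{E bound} we have $\mathcal E[\psi_n]\to0$. Since $0<(1\pm\eps)/2<d/2$, the Sobolev and Rellich theorems give a subsequence converging in $\sL^2_\loc$ to some $\psi$. By \eqref{defect 2} this limit is not zero.

By \eqref{defect} we have $\mathcal V[\psi_n]\to0$, and $U_\mu$ is locally bounded away from zero. So along a further subsequence $\psi_n^a-\widetilde\psi_n\to0$ in $\sL^2_\loc$ for $\mu$-almost every $a$. Choose two distinct points $a$ and $b$ with this property. Then
\[
 \nu_d\big(r_a^{-1}-r_b^{-1}\big)\psi_n=D(\psi_n^a-\psi_n^b)\to0
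\]
in the sense of distributions. Thus $(r_a^{-1}-r_b^{-1})\psi=0$ almost everywhere, i.e. $\psi=0$, which is a contradiction.

We have shown that $|D^\mu|\ge c_{\mu,\eps}T_\eps$ for all $\eps\in(0,1)$. The argument of Section \ref{s:eigenvalues} now gives \eqref{CLR} with $N=0$. For $V=\alpha V_0$ and small $\alpha$ its right hand side is less than one, so $D^\mu(\alpha V_0)$ has no negative spectrum.
\end{proof}

\end{document}
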